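# A short proof of the optimal rates for F-score classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chzhen (2019) showed that a plug-in classifier attains the excess F-score $n^{-(1+\alpha)\beta/(2\beta+d)}$, and that this rate is minimax optimal when $\alpha\beta\le d$. We give short, elementary proofs of both bounds. For the upper bound, the error of the estimated threshold is controlled by two sample means, and one integral converts moment bounds into the fast rate. No Wasserstein distance, uniform deviation inequality or peeling is needed, and one finite moment can replace the exponential tail assumption. For the lower bound, we use asymmetric bumps that can be flipped one at a time without moving the optimal threshold.

## 1. Setting and results

Let $(X,Y)\sim P$ take values in $\mathbb R^d\times\{0,1\}$. Let $\mu$ be the law of $X$, write $\mu f=\int f\,d\mu$, and put
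$$\eta(x)=P(Y=1\mid X=x),\qquad \pi=P(Y=1)=\mu\eta .$$
Throughout, $\pi\ge p>0$. With the normalization of [C19], the F-score and the excess score of a classifier $g:\mathbb R^d\to\{0,1\}$ are
$$F(g)=\frac{\mu(\eta g)}{\pi+\mu g},\qquad \mathcal E(g)=\sup_{g'}F(g')-F(g).$$

We observe $n$ independent copies of $(X,Y)$ and, independently, $N$ copies of $X$ with empirical measure $\mu_N$. The symbols $\mathbb P$, $\mathbb E$ and $\|W\|_k=(\mathbb E|W|^k)^{1/k}$ refer to these data. Let $\hat\eta:\mathbb R^d\to[0,1]$ be an estimator of $\eta$ built from the labeled sample. Define the continuous nonincreasing functions
$$G(t)=\mu(\eta-t)_+,\qquad \hat G(t)=\mu_N(\hat\eta-t)_+ .$$
The optimal threshold $\theta\in[0,1]$ and its estimate $\hat\theta\in[0,1]$ are defined by
$$\theta\,G(0)=G(\theta),\qquad \hat\theta\,\hat G(0)=\hat G(\hat\theta). \tag{1}$$
Both exist by the intermediate value theorem. Since $G(0)=\pi>0$, the root $\theta$ is unique. So is $\hat\theta$, unless $\hat G(0)=0$, in which case any choice will do. Put
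$$g^*=\mathbf 1\{\eta>\theta\},\qquad \hat g=\mathbf 1\{\hat\eta>\hat\theta\}.$$
This $\hat g$ is the classifier of [C19].

The *margin condition*, with parameters $\alpha\ge0$, $C_0>0$ and $\delta_0\in(0,1/12]$, is
$$\mu(0<|\eta-\theta|\le\delta)\le C_0\delta^\alpha\qquad\text{for }0<\delta\le\delta_0. \tag{M}$$
It extends to all $\delta>0$ if $C_0$ is replaced by $M=\max(C_0,\delta_0^{-\alpha})$.

**Theorem 1 (upper bound).** *Let $k\ge1$, and suppose that $\|\hat\eta(x)-\eta(x)\|_k\le\varepsilon$ for $\mu$-almost every $x$.*

*(a) We have $\|\hat\theta-\theta\|_k\le C(\varepsilon+N^{-1/2})$, where $C$ depends only on $k$ and $p$.*

*(b) If (M) holds and $k>1+\alpha$, then*
$$\mathbb E\,\mathcal E(\hat g)\le C'\big(\varepsilon^{1+\alpha}+N^{-(1+\alpha)/2}\big),$$
*where $C'$ depends only on $k,p,\alpha,M$.*

The hypothesis in [C19] is the stronger tail bound
$$\mathbb P(|\hat\eta(x)-\eta(x)|\ge t)\le C_1e^{-C_2a_nt^2}\qquad\text{for all }t>0\text{ and }\mu\text{-a.e. }x. \tag{2}$$
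Indeed, any $W$ with $\mathbb P(|W|\ge t)\le C_1e^{-at^2}$ for all $t>0$ satisfies
$$\mathbb E|W|^k\le C_1\int_0^\infty kt^{k-1}e^{-at^2}dt=C_1\Gamma(1+k/2)\,a^{-k/2}. \tag{3}$$
So under (2), Theorem 1 applies with $k=2+\alpha$ and $\varepsilon$ a constant multiple of $a_n^{-1/2}$. This gives Theorems 2 and 3 of [C19], in particular
$$\mathbb E\,\mathcal E(\hat g)\le C\big(a_n^{-(1+\alpha)/2}+N^{-(1+\alpha)/2}\big).$$

For the minimax statement, let $\mathcal P$ be the class of laws that satisfy $\pi\ge p$, (M), and the following two conditions.

* **Smoothness.** $|\eta(y)-\eta_x(y)|\le L|x-y|^\beta$ for all $x,y\in\mathbb R^d$, where $\eta_x$ is the Taylor polynomial of $\eta$ at $x$ of degree $l=\lceil\beta\rceil-1$.
* **Strong density.** $\mu$ is supported on a compact set $A$, on which it has a density with values in $[\mu_{\min},\mu_{\max}]$. Moreover $\operatorname{vol}(A\cap B(x,r))\ge c_0\operatorname{vol}B(x,r)$ for all $x\in A$ and $0<r\le r_0$.

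**Theorem 2 (lower bound).** *Let $\alpha\beta\le d$. Fix any $L,C_0,r_0>0$, $\delta_0\in(0,1/12]$, $p\in(0,1)$ and $0<\mu_{\min}\le\mu_{\max}$. There are $c_*,c>0$ such that, whenever $0<c_0\le c_*$, for all $n\ge1$ and $N\ge0$,*
$$\inf_{\tilde g}\ \sup_{P\in\mathcal P}\ \mathbb E\,\mathcal E(\tilde g)\ge c\,n^{-(1+\alpha)\beta/(2\beta+d)}.$$
*The infimum is over all classifiers built from the two samples.*

This is Theorem 5 of [C19], where the admissible constants of the class are left implicit. Some restriction on them is necessary: the problem is trivial for $p=1$, and $\mathcal P$ is empty when $c_0$ is too large.

To obtain the matching upper bound on $\mathcal P$, we use the same regression estimator as [C19]. By [AT07, Theorem 3.2], under smoothness and strong density there is a $[0,1]$-valued local polynomial estimator satisfying (2) with $a_n=n^{2\beta/(2\beta+d)}$, with $C_1,C_2$ uniform over the class. Train it on $\lfloor n/2\rfloor$ labeled points and add the remaining features to the unlabeled sample. Since $a_n\le n$, Theorem 1 gives the following.

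**Corollary.** *For all $n\ge2$ and $N\ge0$, uniformly over $\mathcal P$, this procedure satisfies*
$$\mathbb E|\hat\theta-\theta|\le Cn^{-\beta/(2\beta+d)},\qquad \mathbb E\,\mathcal E(\hat g)\le Cn^{-(1+\alpha)\beta/(2\beta+d)}.$$
*In the setting of Theorem 2, the second rate is minimax optimal.*

The regression result of [AT07] is used only for this corollary. Beyond elementary analysis, the proofs of Theorems 1 and 2 use only Hoeffding's inequality [H63]: the mean of $N$ i.i.d. $[0,1]$-valued variables deviates from its expectation by at least $t$ with probability at most $2e^{-2Nt^2}$.

## 2. Previous work and what is new

Zhao, Edakunni, Pocock and Brown [Z13] identified the optimal threshold. Audibert and Tsybakov [AT07] obtained the above minimax rate for the misclassification risk. Yan, Koyejo, Zhong and Ravikumar [Y18] treated a wider class of scores. For the F-score their rate is $a_n^{-(1+\min(1,\alpha))/2}$, as discussed in [C19].

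The optimal F-score rate is due to Chzhen [C19], whose work later appeared as [C20]. I know of no independent proof. Theorem numbers and comparisons here refer to [C19]; I have not seen the text of [C20].

The rates are thus known. The contribution here is a simpler proof, which differs as follows.

| Step | In [C19] | Here |
|---|---|---|
| Threshold error | Rewrite (1) as ratios of integrated distribution functions and compare them in two cases. Then use a Wasserstein bound and the Dvoretzky–Kiefer–Wolfowitz inequality. | Evaluate $\hat G-G$ at the two deterministic points $0$ and $\theta$. |
| Fast rate | Split the risk into three terms, and bound one by the peeling argument of [AT07]. | Apply Markov's inequality once and integrate. |
| Keeping $\theta$ fixed in the lower bound | Pair each bump with a mirror bump of opposite sign. | Choose the two heights of a single bump in the ratio $\theta:(1-\theta)$. |
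| Testing | Appeal to a classification version of Assouad's lemma. | Compute one second moment. |

The proof also yields a little more. The upper bound needs only one moment of order greater than $1+\alpha$, and the lower bound covers every $p<1$ and all density bounds.

Several ideas are borrowed. Identity (4) below is Lemma 1 of [C19]. We derive it by clearing the denominator, as in [PUG14] and [KD15, Proposition 4]. Monotonicity of the threshold equation was used for online algorithms in [B15] and, as strong convexity, in [L18]. In the lower bound, the grid of bumps comes from [AT07], the distant region that balances the threshold equation comes from [C19], and the averaging over a hypercube is Assouad's [A83].

## 3. Proof of Theorem 1

Write $D=|\eta-\theta|$.

**Step 1: the excess score.** Since $\theta\pi=\mu(\eta-\theta)_+$, every classifier $g$ satisfies
$$(\pi+\mu g)\,(\theta-F(g))=\mu\big[(\eta-\theta)_+-(\eta-\theta)g\big]=\mu\big[D\,\mathbf 1\{g\ne g^*\}\big].$$
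The right side is nonnegative and vanishes at $g=g^*$. Hence $\sup F=F(g^*)=\theta$, and
$$\mathcal E(g)=\frac{\mu[D\,\mathbf 1\{g\ne g^*\}]}{\pi+\mu g}. \tag{4}$$
The denominator lies in $[p,2]$.

**Step 2: the threshold.** The function $t\mapsto\pi t-\hat G(t)$ increases with slope at least $\pi$. By (1), its value at $\hat\theta$ is $\hat\theta\,(G(0)-\hat G(0))$, and its value at $\theta$ is $G(\theta)-\hat G(\theta)$. Therefore
$$\pi\,|\hat\theta-\theta|\le|\hat G(0)-G(0)|+|\hat G(\theta)-G(\theta)|. \tag{5}$$
For a deterministic $t\in[0,1]$,
$$|\hat G(t)-G(t)|\le\mu_N|\hat\eta-\eta|+|(\mu_N-\mu)(\eta-t)_+|.$$
The first term has $L^k$ norm at most $\varepsilon$, by Minkowski's inequality and the independence of the two samples. The second has $L^k$ norm at most $C_kN^{-1/2}$, by Hoeffding's inequality and (3). Taking $t=0$ and $t=\theta$ in (5) proves (a).

**Step 3: the rate.** Let $Z(x)=|\hat\eta(x)-\eta(x)|+|\hat\theta-\theta|$. By (a), for $\mu$-almost every $x$,
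$$\|Z(x)\|_k\le\gamma:=(C+1)(\varepsilon+N^{-1/2}).$$
If $\hat g(x)\ne g^*(x)$, then exactly one of $\hat\eta(x)-\hat\theta$ and $\eta(x)-\theta$ is positive, so $Z(x)\ge D(x)$. Where $D(x)>0$, Markov's inequality gives
$$\mathbb P(\hat g(x)\ne g^*(x))\le\min\{1,(\gamma/D(x))^k\}=\int_0^1\mathbf 1\{D(x)\le\gamma u^{-1/k}\}\,du .$$
By (M), $\mu[D\,\mathbf 1\{D\le\delta\}]\le M\delta^{1+\alpha}$ for every $\delta>0$. So (4) and Fubini's theorem give
$$p\,\mathbb E\,\mathcal E(\hat g)\le\int_0^1\mu\big[D\,\mathbf 1\{D\le\gamma u^{-1/k}\}\big]du\le M\gamma^{1+\alpha}\int_0^1u^{-(1+\alpha)/k}\,du=\frac{Mk\,\gamma^{1+\alpha}}{k-1-\alpha}.$$
This proves (b). ∎

*Remark.* The same proof covers the score $F_b(g)=\mu(\eta g)/(b^2\pi+\mu g)$ for every $b>0$. Multiply the left sides in (1) by $b^2$ and replace $\pi$ by $b^2\pi$. The first term on the right of (5) gains a factor $b^2$, and otherwise only constants change.

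## 4. Proof of Theorem 2

The threshold equation says that $\mu[\psi(\eta)]=0$, where
$$\psi(v)=\theta v-(v-\theta)_+ .$$
This is a tent function with its peak at $v=\theta$ and slopes $\theta$ and $-(1-\theta)$. For $h>0$, the two levels
$$v_0=\theta-(1-\theta)h,\qquad v_1=\theta+\theta h$$
differ by $h$, lie on opposite sides of $\theta$, and satisfy
$$\psi(v_0)=\psi(v_1)=\theta^2-\theta(1-\theta)h. \tag{6}$$
So switching $\eta$ from $v_0$ to $v_1$ on any set reverses the optimal label there and leaves the threshold unchanged. We build a family of laws from such switches.

### Step 1: the construction

**Constants.** Fix a $C^\infty$ function $\varphi:\mathbb R^d\to[0,1]$ that equals $1$ on $[0,\frac14]^d$ and has compact support in $(-\frac12,\frac12)^d$. Its Taylor remainder of degree $l$ is $O(|x-y|^{l+1})$ for $|x-y|\le1$ and $O(|x-y|^l)$ otherwise. Hence $|\varphi(y)-\varphi_x(y)|\le K|x-y|^\beta$ for some $K>0$.

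Choose, in this order and independently of $n$:

* $\kappa=\min\{\frac14,\frac L{2K}\}$;
* $R\ge3$ so large that $\kappa R^\beta\ge1$ and $\mu_{\min}(R/4)^d\ge1$;
* $s\in(0,\frac14]$ so small that $\rho:=\mu_{\min}s^d\le\min\{\frac12,\ 1-p,\ \frac12C_0(\kappa/4)^\alpha\}$.

Then set
$$q=\lceil n^{1/(2\beta+d)}\rceil,\qquad h=\kappa q^{-\beta},\qquad w=\rho q^{-d},\qquad m=\lceil q^{d-\alpha\beta}\rceil .$$
Since $0\le\alpha\beta\le d$, we have $m\le q^d$ and $m\le2q^{d-\alpha\beta}$. Thus
$$\rho q^{-\alpha\beta}\le mw\le C_0(h/4)^\alpha,\qquad nwh^2\le\rho\kappa^2\le\tfrac1{32}. \tag{7}$$

**The law of $X$.** Let $z_1,\dots,z_{q^d}$ be the points of the grid $\{\frac1q,\frac2q,\dots,1\}^d$, and put $Q_j=z_j+[0,s/q]^d$. Let $z_0=(R,\dots,R)$ and $Q_0=z_0+[0,\ell]^d$, where $\mu_{\min}\ell^d=1-\rho$. Note that $s\le\ell\le R/4$.

Let $\mu$ have constant density $\mu_{\min}$ on $A=\bigcup_{j\ge0}Q_j$. Each of the $q^d$ small cubes has mass $w$ and $Q_0$ has mass $1-\rho$, so $\mu$ is a probability measure.

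**The regression functions.** Choose $\theta\in(\frac14,\frac12)$ with
$$(1-\rho)(2\theta-1)+\rho\theta^2-mwh\,\theta(1-\theta)=0. \tag{8}$$
This is possible because the left side is at most $-\frac{1-\rho}2+\frac\rho{16}<0$ at $\theta=\frac14$, and equals $\frac14(\rho-mwh)>0$ at $\theta=\frac12$.

For $\sigma\in\{0,1\}^m$, define
$$\eta_\sigma(x)=\theta+(1-\theta)\,\varphi\Big(\frac{x-z_0}R\Big)+\sum_{j=1}^m(v_{\sigma_j}-\theta)\,\varphi\big(q(x-z_j)\big).$$
The bumps have disjoint supports and $h\le\frac14$, so $\eta_\sigma$ takes values in $[0,1]$. On $A$ it is piecewise constant:
$$\eta_\sigma=1\ \text{ on }Q_0,\qquad \eta_\sigma=v_{\sigma_j}\ \text{ on }Q_j\ (1\le j\le m),\qquad \eta_\sigma=\theta\ \text{ on }Q_j\ (j>m).$$
Let $P_\sigma$ be the law with marginal $\mu$ and regression function $\eta_\sigma$.

We have $\psi(1)=2\theta-1$ and $\psi(\theta)=\theta^2$. Together with (6), this shows that $\mu[\psi(\eta_\sigma)]$ is the left side of (8). So $\theta$ is the optimal threshold of every $P_\sigma$. In particular,
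$$g^*=\sigma_j\quad\text{and}\quad|\eta_\sigma-\theta|\ge h/4\qquad\text{on }Q_j,\ 1\le j\le m. \tag{9}$$

### Step 2: every $P_\sigma$ belongs to $\mathcal P$

**Class probability.** We have $\pi\ge\mu(Q_0)=1-\rho\ge p$.

**Margin.** On $Q_0$ we have $|\eta_\sigma-\theta|>\frac12>\delta_0$. So for $\delta\le\delta_0$, the set $\{0<|\eta_\sigma-\theta|\le\delta\}$ meets $A$ only in $Q_1\cup\dots\cup Q_m$. If $\delta<h/4$, its mass is $0$ by (9). Otherwise its mass is at most $mw\le C_0\delta^\alpha$ by (7).

**Smoothness.** By scaling, a bump $a\,\varphi((\cdot-z)/\tau)$ has Taylor remainder at most $K|a|\tau^{-\beta}|x-y|^\beta$. Every bump in $\eta_\sigma$, including the large one, has $|a|\tau^{-\beta}\le\kappa$. Only bumps whose supports contain $x$ or $y$ contribute to the remainder, and there are at most two of them. So the Hölder constant is at most $2K\kappa\le L$.

**Strong density.** Only the volume condition needs checking. We have $A=I^d\cup J^d$, where
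$$I=\bigcup_{i=1}^q\Big[\frac iq,\frac{i+s}q\Big],\qquad J=[R,R+\ell].$$
For $T\in\{I,J\}$, $t\in T$ and $0<u\le1$, the set $T\cap[t-u,t+u]$ has length at least $su/2$:

* If $T=J$, or if $u\le1/q$, the component of $T$ containing $t$ has length at least $su$. It contributes at least $\min(u,su)=su$.
* Otherwise, take $\lfloor qu\rfloor$ consecutive components of $I$, one of which contains $t$. Their union has diameter at most $u$ and length $\lfloor qu\rfloor s/q\ge su/2$.

Now let $x\in A$ and $0<r\le r_0$, and put $u=r/(r_0+\sqrt d)$. The ball $B(x,r)$ contains $x+[-u,u]^d$. Hence
$$\operatorname{vol}(A\cap B(x,r))\ge(su/2)^d=c_*(2r)^d\ge c_*\operatorname{vol}B(x,r),\qquad c_*:=\Big(\frac s{4(r_0+\sqrt d)}\Big)^d .$$

### Step 3: no classifier can learn $\sigma$

Let $\mathbb P_\sigma$ be the law of the two samples under $P_\sigma$. Suppose that $\sigma$ and $\sigma'$ differ only at $j$, with $\sigma_j=1$ and $\sigma'_j=0$. The likelihood ratio $\Lambda=d\mathbb P_{\sigma'}/d\mathbb P_\sigma$ involves only the labeled points that fall in $Q_j$. Since $v_1\in[\frac14,\frac34]$, independence and (7) give
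$$\mathbb E_\sigma\Lambda^2=\Big(1+\frac{wh^2}{v_1(1-v_1)}\Big)^n\le e^{16nwh^2/3}\le e^{1/6}<2 .$$
So every event $S$ satisfies
$$|\mathbb P_\sigma(S)-\mathbb P_{\sigma'}(S)|\le\tfrac12\mathbb E_\sigma|\Lambda-1|\le\tfrac12(\mathbb E_\sigma\Lambda^2-1)^{1/2}\le\tfrac12 .$$
For any data-dependent classifier $\tilde g$ and any $x$, it follows that
$$\mathbb P_\sigma(\tilde g(x)\ne1)+\mathbb P_{\sigma'}(\tilde g(x)\ne0)\ge\tfrac12 .$$
Thus, for each $j$ and $x$, the average of $\mathbb P_\sigma(\tilde g(x)\ne\sigma_j)$ over $\sigma$ is at least $\frac14$. By (4), (9) and (7),
$$\max_\sigma\mathbb E_\sigma\mathcal E(\tilde g)\ge\frac h8\sum_{j=1}^m\int_{Q_j}2^{-m}\sum_\sigma\mathbb P_\sigma(\tilde g(x)\ne\sigma_j)\,\mu(dx)\ge\frac{hmw}{32}\ge\frac{\kappa\rho}{32}\,q^{-(1+\alpha)\beta}.$$
Since $q\le2n^{1/(2\beta+d)}$, the theorem follows. ∎

All the laws $P_\sigma$ share the same $\mu$ and $\theta$. The lower bound therefore holds even for a learner who is given both.
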